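\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Br}{\mathrm{Br}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}

\begin{document}

\title{Quaternion Algebras With Infinite Genus From Hensel's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\textit{How elaborate must a field be before it carries infinitely many quaternion algebras which cannot be told apart by their subfields?} The standard examples are limits of infinite towers of function fields. In this paper we write such algebras down over a single complete discretely valued field, and we compare their subfields using Hensel's lemma.

Call two division algebras with the same center \textbf{weakly isomorphic} if every maximal subfield of either one embeds, over the center, in the other. The \textbf{genus} of $D$ consists of the isomorphism classes of division algebras weakly isomorphic to $D$. Prasad and Rapinchuk (\cite{PR}, 5.4) ask when a quaternion algebra is alone in its genus. Garibaldi and Saltman (\cite{GS}, \S2) record an example, credited to Rost, McKinnie, Wadsworth, Schacher and Goldstein, in which it is not. Meyer \cite{Me} proves the following.

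\vspace{0.5pc}
\textbf{Theorem A.} \textit{Some quaternion division algebra has infinite genus.}
\vspace{0.5pc}

Meyer forces a missing subfield into an algebra by passing to the function field of a quadric, and he uses the theory of Pfister forms over such fields to keep the algebras distinct. Tikhonov \cite{Ti1} gives a short proof, valid in every prime degree, which uses Severi--Brauer varieties, Amitsur's theorem and ramification instead. (See \cite{KL} for further examples.) In both proofs, repairing one subfield creates new ones. The repair is therefore run through a transfinite induction, and that induction is repeated infinitely often.

In our proof nothing has to be repaired. The algebras are
$$\left(\frac{T,\ (1+4a)Y}{K}\right),$$
where $K$ is a complete field of characteristic $0$ and residue characteristic $2$, the units $T$ and $Y$ are fixed, and $a$ varies. The proof, in section 3, consists of one derivative, one quadratic equation, and a parity count. It uses no generic splitting field and no induction. It also works over a subfield of $K$ of transcendence degree at most $3$ over $\Q$, whereas the earlier quaternion examples known to us have infinite transcendence degree (see the introduction to \cite{Ti2}). As in \cite{Me}, there is a consequence for algebraic groups.

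\vspace{0.5pc}
\textbf{Theorem B.} \textit{Over a suitable field, infinitely many nonisomorphic groups of type $A_1$ have the same isomorphism classes of maximal tori.}
\vspace{0.5pc}

Meyer also strengthens Theorem A to a statement about all the quaternion algebras over a field. In section 4 we prove it in the following form, due to Tikhonov \cite{Ti1}, which allows any base field.

\vspace{0.5pc}
\textbf{Theorem C.} \textit{Every field $k$ of characteristic not $2$ has an extension $K$ such that
\begin{enumerate}
\item the map of Brauer groups $\Br(k)\to\Br(K)$ is injective, and
\item every quadratic extension of $K$ embeds in every quaternion algebra over $K$.
\end{enumerate}
For $k=\Q$, the quaternion division algebras over $K$ therefore form a single infinite genus.}
\vspace{0.5pc}

Here we do use a tower. However, division with remainder takes the place of the theorems on Pfister forms, Hoffmann's theorem and the linking extensions in \cite{Me}, and of Amitsur's theorem and ramification in \cite{Ti1}. Sections 3 and 4 are independent of each other.

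\section{Background on quaternion algebras and complete fields}

Let $F$ have characteristic not $2$. We abbreviate $\left(\frac{a,b}{F}\right)$ to $(a,b)_F$. This algebra has basis $1,i,j,ij$, where $i^2=a$, $j^2=b$ and $ji=-ij$. Its \textbf{pure quaternions} are the linear combinations of $i,j,ij$, and they satisfy
\begin{equation}\label{square}
(\alpha i+\beta j+\gamma ij)^2=a\alpha^2+b\beta^2-ab\gamma^2.
\end{equation}
We use these basic facts freely (\cite{Lam} Ch.~III, \cite{Pi} Ch.~13).
\begin{itemize}
\item $(a,b)_F$ is either split or a division algebra. It is split if and only if some nonzero pure quaternion has square $0$, if and only if its \textbf{norm form} $\langle 1,-a,-b,ab\rangle$ is isotropic, if and only if $b$ is a norm from $F(\sqrt a)$.
\item $[(a,b)_F]+[(a,b')_F]=[(a,bb')_F]$ in $\Br(F)$. Quaternion algebras with the same class are isomorphic, and twice such a class is $0$.
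\item For a nonsquare $c\in F$, the field $F(\sqrt c)$ splits $(a,b)_F$ if and only if it embeds in $(a,b)_F$, if and only if $c$ is the square of a pure quaternion.
\item A central division algebra other than $F$ which is split by a quadratic extension is a quaternion algebra.
\end{itemize}

We also need two textbook results on discrete valuation rings.

\begin{thm}[\cite{Ma} Thm.~29.1, followed by completion]\label{cohen}
Every field of characteristic $2$ is the residue field of a complete discrete valuation ring of characteristic $0$.
\end{thm}

\begin{thm}[\cite{Se} II, \S4, Prop.~7] (Hensel's Lemma) Let
\begin{enumerate}
\item $R$ be a complete discrete valuation ring, and
\item $h\in R[X]$ be a polynomial, not necessarily monic.
\end{enumerate}
Then every simple root of $h$ in the residue field lifts to a root of $h$ in $R$.
\end{thm}

\section{Construction of an infinite genus over a complete field}

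This section contains the proofs of Theorems A and B. We fix the following data.
\begin{itemize}
\item $\kappa=\F_2(z,z^{1/2},z^{1/4},\ldots)$, where $z$ is an indeterminate. This field is countable, and each of its elements is a square.
\item $y=f^2+tg^2$, where $f,g\in\kappa[[t]]$ are algebraically independent over $\kappa(t)$. Such $f,g$ exist because $\kappa[[t]]$ is uncountable.
\item $k$ is the field of all elements of $\kappa((t))$ which are algebraic over $\kappa(t,y)$.
\item $\cO$ is a complete discrete valuation ring of characteristic $0$ with residue field $k$ (Theorem \ref{cohen}). Its fraction field is $K$, and a bar denotes reduction to $k$.
\item $T,Y\in\cO$ are lifts of $t,y$, and $A=\{a\in\cO \mid \bar a\in\kappa\}$.
\end{itemize}
For $a\in A$, put
$$D_a=(T,(1+4a)Y)_K\qquad\text{and}\qquad B_a=(T,1+4a)_K.$$
Then for $a,b\in A$ we have
\begin{equation}\label{difference}
[D_b]-[D_a]=[B_a]+[B_b]=[B_{a+b+4ab}].
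\end{equation}
So our aim is to show that every maximal subfield of $D_a$ splits every $B_b$. To compute in $B_b$, set
$$N_b(p,q)=p^2+pq-bq^2=(p+q/2)^2-(1+4b)(q/2)^2.$$
In these coordinates the norm form of $B_b$ is $N_b(p,q)-TN_b(r,s)$. By \eqref{square}, the squares of its pure quaternions are the values of $(1+4b)u^2+TN_b(p,q)$.

The choice of $y$ serves only to make the next lemma true.

\begin{lem}\label{odd}
If $\alpha,\beta,\gamma\in k$ are not all zero, then the Laurent series $t\alpha^2+y\beta^2+ty\gamma^2$ has a nonzero term of odd degree.
\end{lem}

\begin{proof}
The derivative $y'=dy/dt=g^2$ is not in $k$, since otherwise both $g$ and $f$ would be algebraic over $\kappa(t,y)$. Suppose our series has no term of odd degree. Then its derivative
$$(\alpha^2+y\gamma^2)+(\beta^2+t\gamma^2)\,y'$$
is zero. Both expressions in parentheses lie in $k$, so both vanish. As $t$ is not a square in $\kappa((t))$, we get $\beta=\gamma=0$, and then $\alpha=0$.
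\end{proof}

\begin{prop}\label{represent}
Let
\begin{enumerate}
\item $c\in\cO$ be such that $\bar c$ has a nonzero term of odd degree, and
\item $b\in A$.
\end{enumerate}
Then $c$ is the square of a pure quaternion in $B_b$.
\end{prop}

\begin{proof}
Every element of $\kappa$ is a square, so the first term of odd degree in $\bar c$ is $tp^2$, and the sum of the terms before it is $u^2$, for some $u,p\in\kappa[t,t^{-1}]$ with $p\ne0$. Lift $u,p$ to $U,P\in\cO$. Since $T$ and $P$ are units, we may write
$$c=(1+4b)U^2+TP^2e,\qquad e\in\cO,\quad \bar e\in 1+t\kappa[[t]].$$
It suffices to solve $N_b(1,q)=e$, that is, to find a root $q\in\cO$ of
$$h(X)=(1-e)+X-bX^2.$$
The reduction $\bar h$ has coefficients in $k\cap\kappa[[t]]$, its derivative with respect to $X$ is $1$, and $\bar h(0)\equiv0 \pmod t$. By Hensel's lemma it has a root in $\kappa[[t]]$. This root is algebraic over $k$, so it lies in $k$. By Hensel's lemma again, it lifts to a root of $h$ in $\cO$.
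\end{proof}

\begin{thm}\label{main}
Let $a,b\in A$. Then
\begin{enumerate}
\item $D_a$ is a division algebra,
\item every maximal subfield of $D_a$ embeds in $D_b$, and
\item $D_a\not\cong D_b$ if $X^2+X=\bar a+\bar b$ has no solution in $\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
Take a nonzero pure quaternion $x=\alpha i+\beta j+\gamma ij$ in $D_a$. After dividing by a coordinate of least valuation, we may assume that $\alpha,\beta,\gamma$ lie in $\cO$ and do not all reduce to $0$. By \eqref{square}, $c=x^2$ reduces to $t\bar\alpha^2+y\bar\beta^2+ty\bar\gamma^2$, which has a nonzero term of odd degree by Lemma \ref{odd}. In particular $c\neq0$, which proves (1).

Every maximal subfield of $D_a$ has the form $K(x)\cong K(\sqrt c)$ for such an $x$. This field splits $D_a$, and by Proposition \ref{represent} it splits $B_a$ and $B_b$. By \eqref{difference} it splits $D_b$, which proves (2).

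For (3), put $d=a+b+4ab$, so that $\bar d=\bar a+\bar b$. By hypothesis, $\bar N(p,q)=p^2+pq+\bar dq^2$ is anisotropic over $\kappa$. Looking at lowest terms, we see that its value at a nonzero vector of $\kappa((t))^2$ is a nonzero series of even order. Hence $\bar N(p,q)-t\bar N(r,s)$ is anisotropic over $k$. This is the reduction of the norm form of $B_d$. That form is then anisotropic too, because a nontrivial zero could be scaled as above and reduced. So $B_d$ is not split, and $D_a\not\cong D_b$ by \eqref{difference}.
\end{proof}

\begin{proof}[Proof of Theorem A]
For each odd $n>0$, choose $a_n\in\cO$ lifting $z^n$. Suppose that $w^2+w=z^m+z^n$ with $w\in\kappa$ and $m>n$ both odd. Then $w$ is both separable and purely inseparable over $\F_2(z)$, so $w\in\F_2(z)$. Comparing degrees gives $m=2\deg w$, which is impossible. By Theorem \ref{main}, $D_{a_1},D_{a_3},D_{a_5},\ldots$ are nonisomorphic division algebras in a single genus.
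\end{proof}

\begin{proof}[Proof of Theorem B]
The maximal $K$-tori of $\mathrm{SL}_1(D_{a_n})$ are the norm one tori of the maximal subfields of $D_{a_n}$, so their isomorphism classes do not depend on $n$. The Lie algebra of this group is the space of pure quaternions, with Killing form $x\mapsto 8x^2$. An isomorphism between two of the groups would thus carry $i,j$ to anticommuting elements with the same squares, making the two algebras isomorphic.
\end{proof}

Very little of the field $K$ was used.

\begin{cor}
There is a quaternion division algebra of infinite genus over a field of transcendence degree at most $3$ over $\Q$.
\end{cor}

\begin{proof}
Let $\zeta_n\in\cO$ lift $z^{1/2^n}$, and form the Teichm\"uller lifts $Z_m=\lim_n\zeta_{m+n}^{2^n}$. Then $Z_m$ lifts $z^{1/2^m}$, and $Z_m^{2^m}=Z_0$. Let $K_0$ be the algebraic closure of $\Q(Z_0,T,Y)$ in $K$. It contains every $Z_m$, and hence a lift of every element of $\kappa(t)$. The algebras $(T,(1+4Z_0^n)Y)_{K_0}$, for odd $n>0$, are nonisomorphic division algebras because they are so over $K$. If $b,c\in K_0$ in Proposition \ref{represent}, we can choose $U,P\in K_0$. The root $q$ is then algebraic over $K_0$, and so lies in $K_0$. Therefore the proof of Theorem \ref{main}(2) applies over $K_0$.
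\end{proof}

\section{Polynomial rings and fields with a single genus}

We turn to Theorem C, and drop the notation of section 3. For a finite-dimensional central division algebra $\Delta$ over $F$, write $\Delta[x]=\Delta\otimes_FF[x]$ and $\Delta(x)=\Delta\otimes_FF(x)$. Degrees add under multiplication in $\Delta[x]$, so $\Delta(x)$ has no zero divisors and is a division algebra. By division with remainder, every left ideal of $\Delta[x]$ is principal. This lets us clear denominators by conjugating, as in \cite{Tig}.

\begin{lem}\label{conjugate}
Let $w_1,\ldots,w_r\in\Delta(x)$ anticommute in pairs and have squares in $F[x]$. Then there is a nonzero $g\in\Delta[x]$ with $gw_\nu g^{-1}\in\Delta[x]$ for all $\nu$.
\end{lem}

\begin{proof}
The $F[x]$-algebra $\Lambda$ generated by the $w_\nu$ is spanned over $F[x]$ by $2^r$ products. The left ideal $I=\{h\in\Delta[x]\mid h\Lambda\subset\Delta[x]\}$ contains a common denominator of these products, so $I=\Delta[x]g$ with $g\ne0$. Since $I\Lambda\subset I$, we have $gw_\nu\in\Delta[x]g$.
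\end{proof}

\begin{prop}\label{step}
Let
\begin{enumerate}
\item $F$ have characteristic not $2$,
\item $a,b,c\in F^\times$, with $c$ not a square, and
\item $F'=F(s,t)(\sqrt f)$, where $s,t$ are indeterminates and $f=c(as^2+bt^2-ab)$.
\end{enumerate}
Then
\begin{enumerate}
\item nonsquares of $F$ remain nonsquares in $F'$,
\item $c$ is the square of a pure quaternion in $(a,b)_{F'}$, and
\item $\Br(F)\to\Br(F')$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
If $d\in F^\times$ is a square in $F'$, then $d$ or $df$ is a square in $F(s,t)$. The second case cannot occur, since $f$ has two distinct roots as a polynomial in $t$. This proves (1). For (2), take $c(si+tj+ij)/\sqrt f$.

For (3), suppose $F'$ splits a central division algebra $\Delta\ne F$. Then $\Delta(s,t)$ is a quaternion algebra, and it contains an element $w$ with $w^2=f$. By Lemma \ref{conjugate} over $F(s)$, we may assume that $w\in\Delta(s)[t]$. It has degree $1$, say $w=vt+w_0$. Comparing coefficients gives
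$$v^2=bc,\qquad vw_0=-w_0v,\qquad w_0^2=acs^2-abc.$$
By Lemma \ref{conjugate} over $F$, we may now assume that $v,w_0\in\Delta[s]$. Then $v\in\Delta$, and $w_0=us+\ell$ with $u,\ell\in\Delta$. Comparing coefficients again, $u,v,\ell$ anticommute in pairs, and
$$u^2=ac,\qquad v^2=bc,\qquad \ell^2=-abc.$$
Thus $1,u,v,uv$ is a quaternion basis of $\Delta$. Since $\ell$ anticommutes with $u$ and $v$, it equals $\mu uv$ for some $\mu\in F$. Squaring gives $-abc=-\mu^2abc^2$. So $c$ is a square, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
Given $F$, consider all triples $\tau=(a,b,c)$ as in Proposition \ref{step}. Give each one its own indeterminates $s_\tau,t_\tau$ and the corresponding polynomial $f_\tau$. Let $F^\sharp$ be generated by all the $s_\tau,t_\tau,\sqrt{f_\tau}$ inside an algebraic closure of the rational function field over $F$ in these indeterminates. Finitely many triples generate a field which is reached by finitely many applications of the proposition, with part (1) preserving the hypothesis on $c$. A splitting of an algebra involves only finitely many scalars, so $\Br(F)\to\Br(F^\sharp)$ is injective by part (3).

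Let $K$ be the union of the fields $k_0=k$ and $k_{n+1}=k_n^\sharp$. For the same reason, $\Br(k)\to\Br(K)$ is injective. Any $a,b,c\in K^\times$ with $c$ not a square lie in some $k_n$. By part (2), $c$ is the square of a pure quaternion in $(a,b)_{k_{n+1}}$, so $K(\sqrt c)$ embeds in $(a,b)_K$.

Finally, the algebras $(-1,p)_\Q$, for primes $p\equiv3\pmod4$, have distinct nonzero Brauer classes, because a nonzero norm from $\Q(\sqrt{-1})$ has even order at each such $p$. When $k=\Q$, their classes remain distinct and nonzero over $K$.
\end{proof}

Theorem C contains (\cite{Me}, Theorem 3.2), without the assumption that the given algebras are pairwise linked. It also yields a field with a single infinite genus of quaternion division algebras in each odd characteristic $p$, and hence infinitely many nonisomorphic such fields. Indeed, the last paragraph of the proof applies equally to $k=\F_p(x)$ and the algebras $(\nu,\pi)_k$, where $\nu\in\F_p$ is a fixed nonsquare and $\pi$ runs over the monic irreducible polynomials of odd degree.

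\section{Acknowledgments}

Several of the devices above are borrowed. The relation $y=f^2+tg^2$ goes back to Mac Lane's work on inseparable extensions \cite{ML}. Delon used it inside a power series field, much as we do, in an example concerning the defect of valued fields (see \cite{Ku}). We have not seen it applied to the genus.

In section 4, the fields $F'$ are function fields of the quadrics used in \cite{GS} and \cite{Me}, and the tower follows their plan. The idea of avoiding linkage by proving injectivity on Brauer classes is Tikhonov's \cite{Ti1}, who states it for the $2$-torsion when the degree is $2$. Lemma \ref{conjugate} is the argument behind the Cassels--Pfister theorem for division algebras, for which see Tignol \cite{Tig} and Rost \cite{Ro}. Applying it one variable at a time is modeled on Tignol's elementary treatment of index reduction over quadrics.

\end{document}
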